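\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\eC}{\mathfrak{C}}
\newcommand{\er}{\mathfrak{r}}
\newcommand{\vt}{\vartheta}
\newcommand{\U}{\mathbf{1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\sodot}{\mathbin{\bar{\odot}^s}}

\numberwithin{equation}{section}
\renewcommand{\thefootnote}{[\alph{footnote}]}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ob}[thm]{Observation}

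\title{Representations of $\sB^a(E)$ from a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the Muhly--Skeide--Solel theorem on strict representations of
$\sB^a(E)$ directly from the definitions. One elementary identity, applied
twice, yields both the multiplicity correspondence and the unitary. No
existence theorem for tensor products or approximate units is needed. The
same identity gives the version for $W^*$-modules and Blecher's
\emph{Eilenberg--Watts theorem}.
\end{abstract}

\noindent
Up to unitary equivalence, the only normal unital representations of the
algebra of bounded operators on a Hilbert space are the amplifications
$a\mapsto a\otimes\id$. Muhly, Skeide and Solel \cite[Theorem 1.4]{MSS}
extended this to Hilbert modules, building on Rieffel's \emph{imprimitivity
theorem} \cite[Theorem 6.29]{Rie}. Their \hl{representation theorem} says
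that a strict unital homomorphism $\vt\colon\sB^a(E)\to\sB^a(F)$ is always
equivalent to $a\mapsto a\odot\id$ on $E\odot(E^*\odot F)$. Skeide
\cite{Ske05} compares three proofs and finds that of \cite{MSS} to be the
simplest and the most general. We know of no later simplification.

That proof is a brief verification resting on three pieces of theory: the
dual correspondence $E^*$, the general construction of tensor products of
correspondences, and the existence of bounded approximate units of finite
rank. The purpose of this note is to replace all three by Lemma \ref{lem},
whose proof takes two lines. We do so by changing the order of the argument.
The inner product calculation of \cite{Rie,MSS} is made \emph{first}, on a
bare vector space. A partition of the unit in the coefficient algebra then
shows that this space inherits positivity from $F$ and completes to a
correspondence. The same partition, formed in $\sB^a(E)$, shows that nothing
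of $F$ is missed.

The simplification is therefore in the complete argument, counted from the
definitions. The inner product calculation itself is the old one. Remarks
\ref{compare} and \ref{credit} specify what is saved and what is borrowed.
The first section ends with the $W^*$-version. In the second we deduce
Blecher's \emph{Eilenberg--Watts theorem} \cite{Ble} in a few lines.

\section{Representations}

Let $\cB$ and $\cC$ be $C^*$-algebras. We assume nothing about units,
fullness or countability. Homomorphisms preserve adjoints, and so are
contractive. From Hilbert module theory we take only two opening facts
\cite[Chapter 1]{Lan}. First, a semi-inner product satisfies the
Cauchy--Schwarz inequality, so that dividing out null vectors and completing
gives a Hilbert module, which we call the \hl{completion}. Second, the
adjointable operators on a Hilbert module form a $C^*$-algebra. Operators in
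$\sB^a(G,H)$ are handled inside the $C^*$-algebra $\sB^a(G\oplus H)$.

Let $\tB$ be $\cB$ with a unit adjoined if it has none. We regard an element
$x$ of a Hilbert $\cB$-module $E$ as the operator $b\mapsto xb$ from $\tB$ to
$E$, with adjoint $x^*=\AB{x,\cdot\,}$, and we write $E^*$ for the vector
space of these adjoints. Then $x^*z=\AB{x,z}$, while $xz^*$ is a
\hl{rank-one operator}. The closed span of the rank-one operators is
$\sK(E)$.

The \hl{strict topology} on $\sB^a(E)$ is given by the seminorms $\norm{ak}$
and $\norm{ka}$ for $k\in\sK(E)$. A homomorphism is \hl{strict} if its
restrictions to bounded sets are continuous for the strict topologies. Since
\[
\norm{axz^*}\le\norm{ax}\,\norm{z}
\qquad\text{and}\qquad
\norm{ax}^2=\norm{axx^*a^*}\le\norm{axx^*}\,\norm{a},
\]
a bounded net of self-adjoint operators tends to $0$ strictly exactly when it
tends to $0$ at every vector.

A \hl{correspondence} from $\cB$ to $\cC$ is a Hilbert $\cC$-module $M$ on
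which $\cB$ is represented nondegenerately by adjointable operators. Given
such an $M$, or given a homomorphism $\vt\colon\sB^a(E)\to\sB^a(F)$, the
\hl{tensor products} $E\odot M$ and $E^*\odot F$ are by definition the
completions of the vector space tensor products $E\otimes M$ and
$E^*\otimes F$ for the forms
\begin{equation}\label{forms}
\AB{x\otimes v,x'\otimes v'}=\AB{v,\AB{x,x'}v'},
\qquad
\AB{z^*\otimes y,z'^*\otimes y'}=\AB{y,\vt(zz'^*)y'}.
\end{equation}
We do not assume that these forms are positive. This will come out of the
proof.

\begin{lem}\label{lem}
Given finitely many $s_i\in\sB^a(G_i,H)$ and an integer $n\ge1$, put
$d=\bigl(\U+n^2\sum_is_is_i^*\bigr)^{-1/2}$ and $e_i=nds_i$. Then
\begin{equation}\label{part}
d^2+\sum_ie_ie_i^*=\U.
\end{equation}
In particular, $\norm{d}\le1$ and $\norm{ds_i}\le1/n$.
\end{lem}

\begin{proof}
The left side of \eqref{part} is $d\,d^{-2}d$. Its terms are positive, so
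each has norm at most $1$.
\end{proof}

\begin{thm}[Representation theorem \cite{MSS}]\label{rep}
Suppose that $E$ and $F$ are Hilbert modules over $\cB$ and $\cC$,
respectively, and that $\vt\colon\sB^a(E)\to\sB^a(F)$ is a strict unital
homomorphism. Then $F_\vt=E^*\odot F$, with the left action
$b(z^*\odot y)=bz^*\odot y$, is a correspondence from $\cB$ to $\cC$, and
there is a unitary $u\colon E\odot F_\vt\to F$ with
\[
u\bigl(x\odot(z^*\odot y)\bigr)=\vt(xz^*)y
\qquad\text{and}\qquad
\vt(a)=u(a\odot\id_{F_\vt})u^*\quad(a\in\sB^a(E)).
\]
\end{thm}

\begin{proof}
The space $V=E^*\otimes F$ is a $\tB$-$\cC$-bimodule. Its form \eqref{forms}
is hermitian and right $\cC$-linear, and $\AB{bv,v'}=\AB{v,b^*v'}$. Define a
bilinear product $E\times V\to F$ by $x\cdot(z^*\otimes y)=\vt(xz^*)y$. The
equations $\vt(xz^*)^*\vt(x'z'^*)=\vt(z\AB{x,x'}z'^*)$ and
$\vt(a)\vt(xz^*)=\vt(axz^*)$ say that
\begin{equation}\label{rules}
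\AB{x\cdot v,x'\cdot v'}=\AB{v,\AB{x,x'}v'},
\qquad
\vt(a)(x\cdot v)=(ax)\cdot v.
\end{equation}

\emph{Partition the unit of $\tB$.}
Fix $v=\sum_iz_i^*\otimes y_i$ and apply the lemma to the operators
$z_i^*\colon E\to\tB$. It gives $d\in\tB$ and $f_i=nz_id\in E$ with
$d^2+\sum_i\AB{f_i,f_i}=\U$. By \eqref{rules},
\begin{equation}\label{squares}
\AB{v,v}=\AB{dv,dv}+\sum_i\AB{f_i\cdot v,f_i\cdot v}.
\end{equation}
The sum consists of inner squares in $F$, so it is positive. As
$\norm{dz_i^*}\le1/n$, formula \eqref{forms} gives
$\norm{\AB{dv,dv}}\le n^{-2}\bigl(\sum_i\norm{y_i}\bigr)^2$. Letting
$n\to\infty$ we get $\AB{v,v}\ge0$, so the completion $F_\vt$ exists. The
left action extends to it, because
$\norm{b}^2\AB{v,v}-\AB{bv,bv}=\AB{cv,cv}\ge0$ for
$c=(\norm{b}^2\U-b^*b)^{1/2}$. The action of $\cB$ is nondegenerate, because
$v-\sum_i\AB{f_i,f_i}v=d^2v$ has norm at most $\norm{dv}$, which tends to $0$.

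By \eqref{rules} we now have $\norm{x\cdot v}\le\norm{x}\,\norm{v}$, so the
product and \eqref{rules} extend to $v,v'\in F_\vt$. The first equation in
\eqref{rules} then shows both that the form on $E\otimes F_\vt$ is positive
and that $u(x\odot v)=x\cdot v$ defines an isometry of its completion into
$F$.

\emph{Partition the unit of $\sB^a(E)$.}
Apply the lemma to the elements of a finite set $S\subset E$. It gives
$d\in\sB^a(E)$ and $e_i\in E$, with $\norm{d^2x}\le1/n$ for $x\in S$. As $S$
and $n$ increase, the positive contractions $d^2$ therefore tend to $0$
strictly, and so do the $\vt(d^2)$. Hence
\begin{equation}\label{total}
y=\lim_{S,n}\,\sum_i\vt(e_ie_i^*)y\qquad(y\in F).
\end{equation}
Each summand equals $e_i\cdot(e_i^*\otimes y)$ and so lies in the range of
$u$, which is closed. Thus $u$ is unitary. By the second equation in
\eqref{rules}, $u^*\vt(a)u$ sends $x\odot v$ to $ax\odot v$, that is, it is
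$a\odot\id_{F_\vt}$.
\end{proof}

\begin{ex}
Suppose that $E$ contains a vector $\xi$ with $\AB{\xi,\xi}=\U$, as every
nonzero Hilbert space does. Then the unit of $\cB$ has a partition with one
term and no remainder, and in place of \eqref{squares} we have
$\AB{v,v}=\AB{\xi\cdot v,\xi\cdot v}$. So $v\mapsto\xi\cdot v$ identifies
$F_\vt$ with $\vt(\xi\xi^*)F$. This is the multiplicity space of Bhat
\cite{Bha} and, for modules, of Skeide \cite{Ske02}. For $W^*$-modules,
\cite[Section 3]{Ske05} replaces $\xi$ by a family coming from a complete
quasi orthonormal system. Our proof can be read as an approximate version of
their method. Allowing the remainder $d^2$, and letting the $f_i$ depend on
$v$, makes it work for every $E$.
\end{ex}

\begin{rem}\label{compare}
Beyond the basic facts recalled above, the proof in \cite{MSS} takes the
following as known.
\begin{enumerate}
\item[(a)] $E^*$ is a correspondence from $\cB$ to $\sB^a(E)$. This includes
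the density of $E\cB$ in $E$.
\item[(b)] The tensor product of two correspondences exists, and the
operators $a\odot\id$ on it are bounded. This is used twice. The standard
proof \cite[Chapter 4]{Lan} characterizes positive operators on a Hilbert
module, deduces that Gram matrices are positive in the matrix algebras over
the coefficients, and applies complete positivity of the left action.
\item[(c)] $\sK(E)$ has a bounded approximate unit of finite-rank operators.
\end{enumerate}
The usual proof of (c) already contains the work of Lemma \ref{lem}. We use
that work a second time, in \eqref{squares}, and this makes (a) and (b)
unnecessary. No matrices appear. The outer tensor product and the operators
$a\odot\id$ need no construction, since $F$ and $\vt(a)$ serve as models for
them. For a reader who grants (a)--(c) at no cost, the paragraph containing
\eqref{squares} is superfluous, and what remains is essentially the
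verification in \cite{MSS}. We do not claim to shorten that verification.
\end{rem}

\begin{rem}\label{credit}
The individual ideas are classical. Equations \eqref{rules} are the
calculation of \cite{Rie,MSS}. The elements $\U-d^2$ form the textbook
approximate unit \cite[1.7.2]{Dix}. Approximating $\id_E$ by sums
$\sum_ie_ie_i^*$ is the basis of Blecher's approach to Hilbert modules
\cite{Ble}. Deducing positivity of a form from an approximate unit made of
inner squares is a device from the imprimitivity theory of Rieffel and Green;
see \cite{Gre}. Our contribution is the arrangement in which \eqref{part}
alone carries the whole theorem.
\end{rem}

We turn to \hl{$W^*$-modules}, that is, self-dual Hilbert modules over
$W^*$-algebras. The statement below presupposes the following results of
Paschke \cite[Section 3]{Pas}. A Hilbert module $G$ over a $W^*$-algebra has
a self-dual extension $\overline{G}$, in which $G^\perp=\{0\}$. Every bounded
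module map from $G$ into a $W^*$-module extends uniquely to an adjointable
map on $\overline{G}$. (Consequently, an operator in $\sB^a(\overline{G})$ is
determined by its matrix elements between vectors of $G$.) If $G$ is
self-dual, then $\sB^a(G)$ is a $W^*$-algebra, in which a bounded net
$a_\lambda$ tends to $0$ $\sigma$-weakly exactly when all
$\AB{y,a_\lambda y'}$ do. We write $\sodot$ for the self-dual extension of
$\odot$. A \hl{$W^*$-correspondence} is a self-dual correspondence with
normal left action.

\begin{thm}[{\cite[Theorem 1.16]{MSS}}]
Suppose that $E$ and $F$ are $W^*$-modules and that
$\vt\colon\sB^a(E)\to\sB^a(F)$ is a normal unital homomorphism. Then
$M=E^*\sodot F$ is a $W^*$-correspondence, and the formula of Theorem
\ref{rep} determines a unitary $u\colon E\sodot M\to F$ with
$\vt(a)=u(a\odot\id_M)u^*$.
\end{thm}

\begin{proof}
Strictness entered only in the last paragraph of the proof of Theorem
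\ref{rep}. So we have the left action and the maps $v\mapsto x\cdot v$ on
$E^*\odot F$. They extend to $M$, and \eqref{rules} persists by uniqueness of
extensions. The resulting isometry $E\odot M\to F$ extends to an adjointable
$u$ on $E\sodot M$ with $u^*u=\U$, and $u^*\vt(a)u$ sends $x\odot v$ to
$ax\odot v$.

The net $d^2$ in $\sB^a(E)$ is bounded and tends to $0$ at every vector,
hence $\sigma$-weakly. If $y$ is orthogonal to the range of $u$, then
\eqref{part} gives $\AB{y,y}=\AB{y,\vt(d^2)y}$, which tends to $0$
$\sigma$-weakly. Thus $y=0$, and the projection $uu^*$ is $\U$.

To see that the left action is normal, let $b_\lambda\downarrow0$ be a
bounded net in $\cB$, and let $p\ge0$ be the infimum of its image in
$\sB^a(M)$. For $z,z'\in E$ we have $zb_\lambda z'^*\to0$ $\sigma$-weakly. By
\eqref{forms} and normality of $\vt$, also $\AB{v,b_\lambda v}\to0$
$\sigma$-weakly for $v\in V$. So $p^{1/2}$ vanishes on $E^*\odot F$, and
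$p=0$.
\end{proof}

\section{Functors}

Write $\eC^*_\cB$ for the category of Hilbert $\cB$-modules and adjointable
maps. Let $\er\colon\eC^*_\cB\to\eC^*_\cC$ be a \hl{strict $*$-functor}: it
is linear on morphisms, preserves adjoints, and restricts to a strict
homomorphism on each $\sB^a(E)$.

This situation is easier than that of Theorem \ref{rep}, because the
multiplicity module is already at hand. Put $M=\er(\cB)$, with $b\in\cB$
acting as $\er(b)$. From now on we regard $x\in E$ as the morphism
$b\mapsto xb$ from $\cB$ to $E$. This does not change the operators $xz^*$,
and it allows us to define $x\cdot v=\er(x)v\in\er(E)$ for $v\in M$. Since
$\er$ is a $*$-functor,
\begin{equation}\label{frules}
\AB{x\cdot v,x'\cdot v'}=\AB{v,\AB{x,x'}v'},
\qquad
\er(a)(x\cdot v)=(ax)\cdot v\quad(a\in\sB^a(E,E')).
\end{equation}
Applying \eqref{total} to the restriction of $\er$ to $\sB^a(E)$, we find
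\[
y=\lim_{S,n}\,\sum_ie_i\cdot\bigl(\er(e_i^*)y\bigr)\qquad(y\in\er(E)).
\]
So $E\cdot M$ is total in $\er(E)$. For $E=\cB$ this says that $M$ is a
correspondence. For general $E$, together with the first equation in
\eqref{frules}, it says that $x\odot v\mapsto x\cdot v$ is unitary. The
second equation in \eqref{frules} is naturality.

Finally, suppose that $\er$ is also naturally unitarily equivalent to
tensoring with a correspondence $M'$. Evaluating at the object $\cB$ gives a
unitary $\cB\odot M'\to M$ that intertwines the left actions, and
$b\odot v\mapsto bv$ identifies $\cB\odot M'$ with $M'$. This establishes
Blecher's theorem in the form given in \cite[Theorem 2.6]{MSS}.\footnote{There
the correspondence is written $\cB^*\odot\er(\cB)$. It is identified with $M$
by $b^*\odot v\mapsto\er(b^*)v$.}

\begin{thm}[Eilenberg--Watts theorem]\label{EW}
For every strict $*$-functor $\er\colon\eC^*_\cB\to\eC^*_\cC$, the module
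$M=\er(\cB)$ is a correspondence from $\cB$ to $\cC$, and the maps
$x\odot v\mapsto\er(x)v$ are unitaries $E\odot M\to\er(E)$, natural in $E$.
Any other correspondence that implements $\er$ is isomorphic to $M$.
\end{thm}

\begin{rem}
That these maps are isometric is noted in \cite[Remark 2.4]{MSS}. Their
surjectivity is obtained there from the representation theorem, a uniqueness
statement for modules that need not be full, and an analysis of
$\er(\cB\oplus E)$. Here it follows from $\er(ee^*)=\er(e)\er(e^*)$. This is
closer in spirit to Blecher's asymptotic factorization of $\id_E$ through the
modules $\cB^k$, which Pander Maat \cite{PM} has extended to
$C^*$-categories. For direct summands of the standard module, Antoun and
Voigt \cite[Proposition 2.4]{AV} give a short proof by means of countable
direct sums.
\end{rem}

\begin{ob}
Suppose that $\er$ is defined only on a full subcategory of $\eC^*_\cB$ whose
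objects form a set. It is still contractive, since
$\norm{\er(a)}^2=\norm{\er(a^*a)}$. Take for $V$ the algebraic direct sum of
the spaces $E^*\otimes\er(E)$ over all objects $E$, and read $\er$ for $\vt$.
Lemma \ref{lem} allows the $z_i^*$ to have different domains, so the proof of
Theorem \ref{rep} applies unchanged and shows that $\er$ is naturally
unitarily equivalent to tensoring with the completion of $V$. In contrast
with \cite[Remark 2.10]{MSS}, this existence statement needs neither a full
module nor direct sums in the subcategory. The case of a single object is the
representation theorem.
\end{ob}

\end{document}
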